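\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}

\title{Counting and Sampling Locally Flat Origami}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mountain-valley (MV) assignment of a crease pattern is \emph{locally valid} if it folds flat near each interior vertex. We determine the complexity of enumerating these assignments. For every crease pattern they can be approximately counted and almost uniformly sampled in polynomial time, even if some creases are prescribed. This uses the recent approximation scheme for perfect matchings. Counting them exactly is \#P-complete, already for arbitrarily small perturbations of the Miura-ori. We then prove that random face flips on a region of the triangle lattice with $n$ faces mix in $\Theta(n\log n)$ steps, although finding a shortest flip sequence there is NP-hard. The proof gives exponential decay of boundary effects, a log-Sobolev inequality, and a deterministic approximation scheme for this lattice.
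\end{abstract}

\section{Introduction}

A \emph{crease pattern} is a plane straight-line graph drawn on a polygonal sheet of paper $P$. An \emph{MV assignment} $\mu$ labels each crease with $1$ (mountain) or $-1$ (valley). It is \emph{valid} if the sheet folds flat accordingly without passing through itself, and \emph{locally valid} if this holds for a small disc around each interior vertex. Deciding whether a valid assignment exists is NP-hard \cite{BH,Box}, so valid assignments cannot be counted efficiently, even approximately, unless $\mathrm{NP}=\mathrm{RP}$. A locally valid assignment can be found efficiently when there is one \cite{BH}. The questions that remain are how many there are and how to generate a typical one.

These questions have been studied one family of patterns at a time. Hull counted the assignments of a single vertex \cite{Hull}, and Assis solved several quadrilateral tilings as lattice models \cite{Assis}. The assignments of the Miura-ori correspond to 3-colorings of a grid \cite{GH}, and similar encodings exist for many other patterns \cite{CHHW}. On the negative side, Eppstein proved \#P-completeness for a different model, made of hinged flaps \cite{Epp}.

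Akitaya, Dujmovi\'c, Eppstein, Hull, Jain and Lubiw \cite{Flips} explored locally valid assignments by \emph{face flips}, which reverse all creases around one face. They showed that flips connect all assignments of the square grid, square twist tessellations, the Miura-ori and the triangle lattice. They also showed that shortest flip sequences are NP-hard to find on the triangle lattice, and that the Huffman grid admits no flips at all. Hull, Michelen and Yap \cite{HMY} then proved that random flips mix in polynomial time on the first three of these tessellations and on single-vertex patterns. Their results leave open the triangle lattice, and no sampler based on face flips alone can handle general patterns.

We settle both cases. After recalling some tools in Section~\ref{sec:prelim}, we give in Section~\ref{sec:all} a polynomial-time approximate counter and sampler for \emph{every} crease pattern. The reduction is short, and its force comes from the 2026 theorem that perfect matchings of general graphs can be counted approximately \cite{OAI,LM}. The later sections do not use that theorem. In Section~\ref{sec:miura} we show that exact counting is \#P-complete, even for patterns that are arbitrarily close to the Miura-ori. In Section~\ref{sec:tri}, the longest, we prove that face flips on the triangle lattice mix in $\Theta(n\log n)$ steps, with constants that do not depend on the shape of the region.

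\section{Preliminaries}\label{sec:prelim}

Crease patterns given as input have rational coordinates, and only interior vertices impose conditions. By Kawasaki's Theorem, a vertex can fold flat exactly when its degree is even and its sector angles have alternating sum zero. Its valid assignments are described by the following recursion, which also applies to cones of paper. It is due to Hull \cite{Hull}; see \cite[Corollary 12.2.12]{DO} for this form.

\begin{theorem}\label{thm:vertex}
Consider a vertex that satisfies Kawasaki's condition. If all its angles are equal, an assignment is valid if and only if its values sum to $\pm2$. Otherwise, take $k$ consecutive angles equal to $\alpha$, lying between larger angles $\alpha'$ and $\alpha''$. Let $s$ be the sum of the values of the $k+1$ creases that border them.
\begin{itemize}
\item For odd $k$, the assignment is valid if and only if $s=0$ and it is valid on the cone obtained by replacing these $k+2$ angles with the single angle $\alpha'-\alpha+\alpha''$.
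\item For even $k$, it is valid if and only if $s=\pm1$ and it is valid on the cone obtained by replacing the $k$ equal angles with a single crease of value $s$.
\end{itemize}
\end{theorem}

A \emph{fully polynomial randomized approximation scheme} (FPRAS) computes a quantity within a factor $1\pm\eps$, with probability at least $1-\delta$, in time polynomial in the input length, $1/\eps$ and $\log(1/\delta)$.

\begin{theorem}[\cite{OAI}; see also \cite{LM}]\label{thm:pm}
There is an FPRAS for the number of perfect matchings of an arbitrary finite simple graph.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.7]{GW}}]\label{thm:eo}
Counting the Eulerian orientations of a planar 4-regular multigraph is \#P-hard.
\end{theorem}

A face is \emph{flippable} in a locally valid assignment if flipping it preserves local validity. One step of the \emph{face-flip chain} \cite{HMY} picks a uniformly random face and, if that face is flippable, flips it with probability $1/2$. The uniform distribution $\pi$ is stationary. The \emph{mixing time} $t_{\rm mix}(\eps)$ is the number of steps needed to come within total variation distance $\eps$ of $\pi$ from every starting state.

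For $F\ge0$ let $\Ent F=\E[F\log F]-\E F\log\E F$. We use two facts from \cite{DS}. First, on a probability space whose atoms have mass at least $p$, we have $\Ent(h^2)\le C(p)\Var h$ for every function $h$. Second, suppose that a lazy reversible chain with Dirichlet form $\mathcal E$ satisfies the \emph{log-Sobolev inequality} $\Ent(h^2)\le K\mathcal E(h)$ for all $h$. Then $\Var h\le K\mathcal E(h)$ for all $h$, and
\begin{equation}\label{eq:ds}
t_{\rm mix}(\eps)=O\bigl(K(\log\log(1/\pi_{\min})+\log(1/\eps))\bigr).
\end{equation}

\section{Arbitrary crease patterns}\label{sec:all}

We turn Theorem~\ref{thm:vertex} into a system of equations, as Chung, Demaine, Hendrickson and Luo did for a decision problem \cite{CDHL}. We then apply a version of Tutte's factor gadget \cite{Tutte}.

\begin{lemma}\label{lem:equations}
Suppose that all interior vertices of a crease pattern satisfy Kawasaki's condition. In polynomial time we can construct a system of equations $\pm x_1\pm\dots\pm x_{2k}=0$, in variables with values $\pm1$, that has the following properties. The variables include the creases, and each variable occurs in at most two equations. Restriction to the creases is a bijection from the solutions to the locally valid assignments.
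\end{lemma}

\begin{proof}
Run the recursion of Theorem~\ref{thm:vertex} at each interior vertex. A step with odd $k$ gives the equation $s=0$. A step with even $k$ gives $s-z=0$, where $z$ is a new variable for the new crease. The last step requires a sum $s$ to be $\pm2$. We write this as $s-y-y'=0$ and $y-y'=0$, with new variables $y,y'$.

A crease occurs once for each of its interior endpoints. Each new variable occurs twice, and its value is determined by the creases. Every angle in the recursion lies in $(0,\pi]$ and is a signed sum of distinct sector angles. It is therefore the argument of a Gaussian rational of polynomial length, so the angles can be compared exactly.
\end{proof}

\begin{theorem}\label{thm:fpras}
There is an FPRAS for the number of locally valid MV assignments of an arbitrary crease pattern that extend a given partial assignment. If this number is positive, such an assignment can be sampled within total variation distance $\eps$ of uniform, in time polynomial in the input length and $1/\eps$.
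\end{theorem}

\begin{proof}
If Kawasaki's condition fails somewhere, the answer is zero. Otherwise substitute the prescribed values into the equations of Lemma~\ref{lem:equations}. Equation $j$ now says that exactly $k_j$ of its remaining signed terms equal $1$. We may assume that $k_j\ge0$, since otherwise there is no solution. A variable that occurs in no equation contributes a factor of two, and we set it aside.

Build a graph $H$ as follows. For equation $j$, create one \emph{port} for each remaining term, and $k_j$ \emph{core} vertices adjacent to all these ports. A port will be matched to a core exactly when its term equals $1$. If a variable occurs twice with the same sign, join its two ports by an edge. If it occurs twice with opposite signs, join both ports to a new vertex.

Let $q_1,\dots,q_t$ be the ports of the variables that occur once. If $t>0$, add triangles $a_ib_ic_i$ and edges $q_ia_i$ for $i\le t$, and edges $c_ib_{i+1}$ for $i<t$. If the total number of vertices is now odd, add one more vertex, adjacent only to $c_t$.

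A perfect matching of $H$ defines a solution of the equations. Conversely, fix a solution. The cores can be matched to the ports of value $1$ in $\prod_j k_j!$ ways. The edges that belong to the twice-occurring variables are then forced, and $q_ia_i$ is used exactly when the term of $q_i$ equals $-1$.

A triangle can be completed if and only if one or three of its vertices are matched outside it, and the completion is unique. This determines the matching on the triangles one after another. At the last triangle, parity shows that $c_t$ needs an outside partner exactly when the extra vertex exists. Hence $H$ has $\prod_j k_j!$ perfect matchings for each solution, and Theorem~\ref{thm:pm} gives the FPRAS.

To sample, we use self-reducibility \cite{JVV}. Fix the $m$ creases one at a time, choosing each value with probability proportional to the estimated number of completions. It suffices that each estimate have relative error and failure probability at most $\eps/(10m)$.
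\end{proof}

\section{Perturbations of the Miura-ori}\label{sec:miura}

The Miura-ori is made of horizontal lines crossed by zigzags. Fix an angle $\beta\in(0,\pi/2)$ with rational sine and cosine, and let the zigzag edges deviate from the vertical by $\pm\beta$. An \emph{$\eps$-perturbation} is a crease pattern with the same graph that satisfies Kawasaki's condition and whose sector angles differ from the original ones by at most $\eps$. The idea of the next proof is that such a perturbation can split each vertex in either of two ways, or leave it intact, independently of the other vertices.

\begin{theorem}\label{thm:hard}
For every fixed $\eps>0$, counting locally valid MV assignments is \#P-complete under polynomial-time Turing reductions, even for $\eps$-perturbations of the Miura-ori on a rectangular sheet.
\end{theorem}

\begin{proof}
Membership in \#P follows from Lemma~\ref{lem:equations}. For hardness, take a Miura-ori with interior vertices $(i,j)$, $1\le i,j\le n$. Choose any numbers $a_{ij}\in\{-1,0,1\}$ and a small angle $\theta>0$.

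\paragraph{The perturbation.}
The crease from $(i,j)$ toward $(i+1,j)$ will have direction $\varphi_{ij}$, and the crease toward $(i,j+1)$ will have direction $\pi/2+\psi_{ij}$. Index $0$ refers to the creases that enter from the boundary. Set
\[
\varphi_{0j}=0,\quad \varphi_{ij}=\varphi_{i-1,j}+a_{ij}\theta,\qquad
\psi_{i0}=\beta,\quad \psi_{ij}=\varphi_{i-1,j}+\varphi_{ij}-\psi_{i,j-1}.
\]
Then $\varphi_{ij}$ and $\psi_{ij}-(-1)^j\beta$ are integer multiples of $\theta$ of size at most $2n^2\theta$.

Give unit length to the creases between vertices of the first row and of the first column. Place each further vertex at the intersection of the prescribed lines through its left and lower neighbors. Extend the outer creases to a fixed enclosing rectangle. For $\theta=0$ this is the Miura-ori. Each intersection amplifies errors by a bounded factor, so no vertex moves by more than $2^{O(n)}\theta$. Taking $\tan(\theta/2)=2^{-Cn}$ for a large integer $C$ gives a plane drawing with rational coordinates of polynomial length, in which no angle has changed by more than $\eps$.

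Write $E,N,W,S$ for the values of the four creases at $(i,j)$, in counterclockwise order. Starting between $E$ and $N$, the sector angles are
\[
\tfrac\pi2+\delta,\quad \tfrac\pi2-\delta',\quad \tfrac\pi2-\delta,\quad \tfrac\pi2+\delta',
\qquad\text{where }\delta=\psi_{ij}-\varphi_{ij},\ \ \delta'=\delta+a_{ij}\theta .
\]
So Kawasaki's condition holds. Both $\delta$ and $\delta'$ are close to $(-1)^j\beta$. The two acute sectors therefore border $W$ when $j$ is even and $E$ when $j$ is odd.

If $a_{ij}=0$, the acute angles are equal, and Theorem~\ref{thm:vertex} gives the single condition
\begin{equation}\label{eq:ice}
W-E+(-1)^j(N+S)=0 .
\end{equation}
If $a_{ij}\neq0$, one acute angle is strictly smaller, and the sign of $a_{ij}$ selects which one. The two creases bordering it must differ, and the other two must agree. This says that the terms of \eqref{eq:ice} cancel in these two pairs.

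Direct a crease of a row to the right when it is a mountain. Direct a crease $e$ between rows $j$ and $j+1$ downward when $(-1)^j\mu(e)=1$. A term of \eqref{eq:ice} then equals $1$ exactly when its crease points into the vertex. Let $G'$ be the graph obtained from the grid by splitting each vertex with $a_{ij}\ne0$ into two vertices of degree two, according to its pairs. The locally valid assignments are precisely the orientations of $G'$ in which in-degree equals out-degree at all interior vertices. Both noncrossing splits are available at every vertex.

\paragraph{The reduction.}
Let $G$ be a connected 4-regular plane multigraph. It is the medial graph of a connected plane multigraph $H$. Color the faces of the crease pattern like a checkerboard, and join two black faces when they share a corner. This gives a rotated square grid $\Gamma$, each of whose edges passes through one vertex of the pattern.

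For polynomially large $n$ we can represent $H$ in $\Gamma$, preserving its embedding, so that its vertices become disjoint trees and its edges become single edges between trees. To do so, expand the vertices of $H$ into trees of maximum degree three, subdivide the edges, and take an orthogonal grid drawing \cite{Tam}. On each path that represents an edge of $H$, keep one unit edge and assign the rest to the trees.

Leave intact the pattern vertices that lie on edges of $H$. Split those on tree edges so that the two black faces merge, and split all others so that the two white faces merge. Then $G'$ consists of a subdivision of the medial graph $G$, together with some number $c$ of disjoint cycles and boundary-to-boundary paths. Each of these has two admissible orientations. The number of locally valid assignments is thus $2^c$ times the number of Eulerian orientations of $G$, and Theorem~\ref{thm:eo} applies.
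\end{proof}

\section{Triangle lattice tessellations}\label{sec:tri}

In this section $P$ is either a convex polygon or a simple polygon made of lattice triangles. The creases are the parts of lattice edges inside $P$, and $n$ is the number of faces.

\begin{theorem}\label{thm:mix}
The face-flip chain on the triangle lattice satisfies a log-Sobolev inequality with $K=O(n)$. Consequently $t_{\rm mix}(\eps)=O(n\log(n/\eps))$. Moreover $t_{\rm mix}(1/4)=\Theta(n\log n)$. The implied constants are independent of $P$.
\end{theorem}

Section~\ref{sec:local} shows that local changes can be made by local flips. Section~\ref{sec:decay} shows that a vertex barely feels distant conditions, and Section~\ref{sec:mixing} combines the two. We start by restating the problem in terms of faces.

A \emph{coloring} $\sigma$ gives each face a sign. It defines an MV assignment in which the crease between faces $f$ and $g$ has value $\sigma(f)\sigma(g)$. Flipping $f$ amounts to negating $\sigma(f)$. A locally valid assignment has an even number of valleys at each interior vertex, and $P$ is simply connected, so each such assignment comes from exactly two colorings of the faces of $P$.

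Under a coloring, a vertex violates Theorem~\ref{thm:vertex} exactly when its six creases agree. We call such a vertex \emph{bad} and any other vertex \emph{good}. Each vertex has three \emph{up} and three \emph{down} triangles. It is bad if and only if its up faces have one color and its down faces have one color. For a finite set $\Lambda$ of vertices, a coloring is \emph{$\Lambda$-good} if all vertices of $\Lambda$ are good.

\begin{lemma}\label{lem:hex}
Fix the colors of all faces except the six at a vertex $v$, and fix a set of neighbors of $v$. Let $N$ be the number of colorings of the six faces that make these neighbors good. Let $M$ be the number of those that make $v$ bad. Then $N\ge7$ and $M\le N/6$.
\end{lemma}

\begin{proof}
Let $f_0,\dots,f_5$ be the faces in cyclic order, and let $o_i$ be the color of the face across the outer edge of $f_i$. The neighbor shared by $f_i$ and $f_{i+1}$ either forbids nothing, or forbids exactly the choice $(\sigma(f_i),\sigma(f_{i+1}))=(o_{i+1},o_i)$. In the second case we call it \emph{active}.

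The number $N$ is smallest when all six neighbors are active. It then equals $\operatorname{tr}\prod_i E_iA$, where
\[
A=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix},
\]
and $E_i$ is the identity if $o_{i-1}=o_{i+1}$ and is $J$ otherwise. Among the indices of either parity, $J$ occurs zero or two times. Up to rotation the possibilities are
\[
\operatorname{tr}A^6=18,\quad \operatorname{tr}JA^2JA^4=15,\quad
\operatorname{tr}(AJAJA)^2=11,\quad \operatorname{tr}A^3JAJAJAJ=7 .
\]
Hence $N\ge7$, which also settles the case $M\le1$.

A coloring that makes $v$ bad is given by a pair (up color, down color). Each active neighbor excludes one such pair, its \emph{label}, and $M$ is four minus the number of distinct labels. With no labels, $N=64$.

If all labels have the same up color, we can make the three corresponding $o_i$ equal without changing what the active neighbors forbid. The same holds for the down color. So one label gives $N\ge18$, and two labels that agree in a coordinate give $N\ge15$.

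Finally, suppose that there are two labels and they differ in both coordinates. Consecutive neighbors share one of the outer faces, so consecutive active neighbors have the same label. Each $f_i$ then appears in the forbidden choices with only one color, and $N\ge\operatorname{tr}A^6=18$.
\end{proof}

Tile the plane with hexagons, each made of the six faces at a vertex, and call them \emph{cells}. A lattice vertex is either the center of a cell or a corner of three cells. In the latter case it has one up face and one down face in each of the three.

\subsection{Reconfiguring locally}\label{sec:local}

Say that $w\in\Lambda$ \emph{blocks} a face $f$ in a $\Lambda$-good coloring if flipping $f$ would make $w$ bad. The next lemma is from \cite{Flips}. We repeat its proof because our set $\Lambda$ is arbitrary.

\begin{lemma}\label{lem:help}
If $w$ blocks $f$, then one of the three faces at $w$ that share no edge with $f$ can be flipped, and after this flip $w$ no longer blocks $f$.
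\end{lemma}

\begin{proof}
At $w$, the two creases of $f$ have some value $-c$ and the other four have value $c$. Flipping any of the three faces keeps $w$ good and unblocks $f$ at $w$. Suppose that the middle face $wxy$ is blocked, say by $x$. Then $xw$ and $xy$ have value $c$, and the other creases at $x$ have value $-c$. The other face $wxu$ on the edge $wx$ has creases of opposite values at $x$ and also at $u$, so neither vertex blocks it.
\end{proof}

\begin{lemma}\label{lem:local}
For every $L$ there is a constant $L'$ such that the following holds for all $\Lambda$. Any two $\Lambda$-good colorings that agree outside a set $B$ of cells of diameter at most $L$ are joined by at most $L'$ flips through $\Lambda$-good colorings. All flipped faces lie within distance $L'$ of $B$.
\end{lemma}

\begin{proof}
Divide the cells into classes I, II and III so that each corner belongs to one cell of each class. Fix a nonconstant pattern for the three down faces of a cell. Call a cell \emph{standard} if its down faces have this pattern and its up faces are all $+$ (classes I and II) or all $-$ (class III). We make cells standard in three stages.

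\emph{Class I.} If we ignore the corners, a cell can be made standard without spoiling its center. First make the up faces nonconstant, then set the down faces, and then set the up faces. When a corner blocks one of these flips, we apply Lemma~\ref{lem:help}. The extra face that it flips lies in a cell of class II or III, and contains neither of the other two vertices of the blocked face.

\emph{Class III.} Suppose that the adjacent cells of class I are standard. A corner is then good whenever its up face in the present cell is $-$. Turn the up faces to $-$ one by one. The center can block only the last of these flips, and only if the down faces are constant. In that case, first flip the down face that lies between the two up faces already colored $-$. Afterwards no corner can become bad. If the center is in $\Lambda$, the down faces are now nonconstant. We can move them to the standard pattern because the nonconstant patterns are connected under single flips.

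\emph{Class II.} If all adjacent cells are standard, no corner can become bad, and we proceed as for class I with no extra flips.

Fix deterministic rules for these procedures. Each reads and changes only faces at bounded distance from its cell. Schedule the first stage in a bounded number of rounds, so that cells treated in the same round are far apart. If the same cells are treated in both colorings, the colorings then still agree beyond some constant distance $d$ from $B$, whichever cells these are. Here distance is measured in cells. The last two stages read and change only the cell being treated.

Run the three stages on the cells within distances $d+2$, $d+1$ and $d$ of $B$, respectively. Both colorings become standard within distance $d$ and they agree elsewhere, so they are equal. Follow one flip sequence and then the reverse of the other.
\end{proof}

\subsection{Decay of boundary effects}\label{sec:decay}

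A \emph{system} consists of a finite set of \emph{free} cells, fixed colors on all other faces, and a set $\Lambda$ of vertices, each having a face in a free cell. Color the free faces independently and uniformly, and put
\[
Z(\Lambda)=\E\prod_{u\in\Lambda}\tfrac{16}{15}\mathbf 1[u\text{ is good}],
\qquad
\rho(v)=\frac{Z(\Lambda)}{Z(\Lambda\setminus v)}\quad(v\in\Lambda).
\]
By Lemma~\ref{lem:hex}, any cell can be recolored so that its center and all its corners are good. Doing this once to each free cell shows that $Z(\Lambda)>0$. Doing it to one free cell at $v$ maps the $(\Lambda\setminus v)$-good colorings in which $v$ is bad to $\Lambda$-good colorings, at most 64 to one. If all faces at $v$ are free, Lemma~\ref{lem:hex} also bounds the conditional probability that $v$ is bad by $1/6$. Therefore
\begin{equation}\label{eq:apriori}
\tfrac1{65}\le\rho(v)\le\tfrac{16}{15}\ \text{ always},\qquad
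\rho(v)\ge\tfrac89\ \text{ if all faces at $v$ are free}.
\end{equation}

We will show that $\rho(v)$ depends only weakly on distant parts of the system. The method is a polymer expansion with a recursion for ratios, in the tradition of \cite{GK,Weitz}. The expansion is stopped before it reaches the fixed faces.

A \emph{mark} at $u$ is a set of faces at $u$ that contains an even number of up faces and an even number of down faces. We say that the mark \emph{uses} these faces. The sixteen marks form a vector space over $\mathbb F_2$. With $\chi_A=\prod_{f\in A}\sigma(f)$, the indicator that $u$ is bad is the average of $\chi_A$ over all marks. Hence
\begin{equation}\label{eq:fourier}
\tfrac{16}{15}\mathbf 1[u\text{ is good}]=1-\tfrac1{15}\sum_{A\ne\emptyset}\chi_A .
\end{equation}
For a vertex set $S$, let $\partial S$ be the set of vertices outside $S$ that have a neighbor in $S$.

\begin{lemma}\label{lem:count}
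Let $S$ be a connected set of $k$ vertices. The number of ways to choose marks on $S$ so that every face is used an even number of times is at most
\[
w(S):=16\cdot4^k\,2^{-|\partial S|}.
\]
The sum of $w(S)$ over all connected $k$-sets containing a given vertex is at most $16\cdot8^k$.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of faces with exactly $i$ vertices in $S$, and let $F=n_1+n_2+n_3$. We have $F$ linear conditions on a space of dimension $4k$. A dependency among the conditions is a function on these faces that is constant on the up faces and on the down faces at each vertex of $S$. Adjacent vertices share one face of each kind, so the dependencies form a space of dimension two. There are thus $2^{4k-F+2}$ solutions.

Let $h$ be the number of bounded faces of the plane graph induced by $S$ that are not lattice triangles. By Euler's formula this graph has $k-1+n_3+h$ edges. Twice this number equals $n_2+3n_3$, so $F=n_1+2k-2+2h$.

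Now let $u\in\partial S$. If all neighbors of $u$ are in $S$, then $u$ accounts for one of the $h$ faces. Otherwise some neighbor in $S$ is followed, clockwise around $u$, by a neighbor outside $S$. These three vertices span a face counted by $n_1$, and that face determines $u$. So $|\partial S|\le n_1+h$, which gives $F\ge2k+|\partial S|-2$ and proves the first claim.

For the second claim we use the standard comparison with percolation \cite{Kesten}. The number $2^{-k-|\partial S|}$ is the probability that $S$ is the open cluster of the given vertex in site percolation with parameter $1/2$, and these events are disjoint.
\end{proof}

Call two vertices \emph{linked} if their marks share a face. A \emph{web} $\gamma$ is a finite set of vertices with nonempty marks that is connected by links and uses every face an even number of times. Let $|\gamma|$ be its number of vertices.

\begin{lemma}\label{lem:webs}
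There is a constant $c_0>0$ such that, for every vertex $v$,
\[
\sum_{\gamma\ni v}(|\gamma|-1)\Bigl(\frac3{40}\Bigr)^{|\gamma|}e^{c_0|\gamma|}\le0.9 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:count}, the webs of size $k$ contribute at most $16k(0.6\,e^{c_0})^k$. By dominated convergence it suffices to bound the sum by $0.78$ when $c_0=0$.

The mark at $v$ contains two faces that meet only at $v$. So the vertex set $S$ of a web through $v$ contains at least two neighbors of $v$. By Lemma~\ref{lem:count}, the sum is at most
\[
16\sum_S(|S|-1)\Bigl(\frac57\Bigr)^{|\partial S|}\,0.3^{|S|}\,0.7^{|\partial S|},
\]
taken over the connected sets that contain $v$ and at least two of its neighbors. By percolation with parameter $0.3$,
\[
\sum_S0.3^{|S|}\,0.7^{|\partial S|}\le0.3\,(1-0.7^6-6\cdot0.3\cdot0.7^5)<0.174 .
\]

Let $m$ be the largest number of parallel lattice lines that meet $S$. Then $|S|\le m^2$. Each of these lines contains two vertices of $\partial S$, and so does the next line on either side. Hence $|\partial S|\ge2m+4$. Over the positive integers, $(m^2-1)(5/7)^{2m+4}$ is largest at $m=3$, where it is less than $0.28$. Finally, $16\cdot0.174\cdot0.28<0.78$.
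\end{proof}

Let $B_r$ be the ball of radius $r$ about $v$ in the lattice graph. Two systems that contain $v$ \emph{agree to distance $r$} at $v$ if all faces at vertices of $B_r$ are free in both, and their vertex sets have the same intersection with $B_r$.

\begin{theorem}\label{thm:decay}
There are absolute constants $C,c>0$ such that, for any two systems that agree to distance $r$ at $v$, the values of $\rho(v)$ differ by at most $Ce^{-cr}$.
\end{theorem}

\begin{proof}
Let $\Delta(r)\le1$ be the supremum of these differences, and let $r$ be large. In one of the systems, expand the factors of $Z(\Lambda)$ for $u\in\Lambda\cap B_r$ by \eqref{eq:fourier}. Each term chooses a mark at each of these vertices. The terms in which $v$ has the empty mark sum to $Z(\Lambda\setminus v)$.

\paragraph{Grouping the other terms.}
Let $S_j$ be the set of vertices that can be reached from $v$ by links inside $B_j$. Let $\Phi_j$ be the set of those at distance exactly $j$ from $v$. Stop at the first $j\ge r/4$ with $|\Phi_j|\le|S_j|/100$. This happens for some $j\le r/2$. Otherwise $|S_j|$ would grow by a factor of at least $100/99$ at each step, while $|B_r|=O(r^2)$.

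Group the terms by $j$, the set $S=S_j$, and the marks $\gamma$ on $S$. Write $k=|S|$ and $\Phi=\Phi_j$. The earlier sets $S_i$ are determined by $\gamma$. So the only restriction within a group is that no vertex of $B_j\setminus S$ may use a face that $\gamma$ uses.

Call a face \emph{inner} if $\gamma$ uses it and it has no vertex in $\Phi$. An inner face is free, and its three vertices lie in $B_j$, so no unexpanded factor depends on its color. The group therefore sums to zero unless $\gamma$ uses each inner face exactly twice. In that case we may drop the restriction for the inner faces, because a term that uses one of them three times has expectation zero.

The remaining restrictions concern only the set $T$ of vertices of $\Lambda\setminus S$ that are adjacent to $\Phi$. It has size at most $6|\Phi|\le0.06k$. Summing over the marks outside $S\cup T$ restores the original nonnegative factors there. Summing over the allowed marks at a vertex of $T$ gives a factor of absolute value at most $2$.

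\paragraph{Large groups.}
By \eqref{eq:apriori}, the sum of a group has absolute value at most
\[
15^{-k}\,2^{|T|}\,Z\bigl(\Lambda\setminus(S\cup T)\bigr)\le
\Bigl(\frac3{40}\Bigr)^k\Bigl(\frac94\Bigr)^{0.06k}Z(\Lambda\setminus v).
\]
For given $j$ and $S$, the marks $\gamma$ satisfy the conditions of Lemma~\ref{lem:count} except at the at most $0.06k$ faces that meet $\Phi$. So there are at most $2^{0.06k}w(S)$ choices for them. Since $0.6\cdot4.5^{0.06}<2/3$, the groups with $k>r/4$ contribute $O\bigl(r(2/3)^{r/4}\bigr)Z(\Lambda\setminus v)$ in total.

\paragraph{Small groups.}
If $k\le r/4$, then $\Phi$ is empty. The nonzero groups of this kind correspond exactly to the webs through $v$ in $\Lambda$ with at most $r/4$ vertices. Thus
\[
\rho(v)=1+\sum_{\substack{v\in\gamma\subseteq\Lambda\\|\gamma|\le r/4}}
\Bigl(-\frac1{15}\Bigr)^{|\gamma|}\frac{Z(\Lambda\setminus\gamma)}{Z(\Lambda\setminus v)}
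+O\bigl(r(2/3)^{r/4}\bigr).
\]
The same webs occur for both systems. Delete the vertices of $\gamma\setminus v$ one at a time. This writes the quotient as a product of $|\gamma|-1$ reciprocals of ratios $\rho$, each ratio being at least $8/9$. Corresponding ratios come from systems that agree to distance $r-|\gamma|$ at the deleted vertex. The two quotients therefore differ by at most $(|\gamma|-1)(9/8)^{|\gamma|}\Delta(r-|\gamma|)$, and
\[
\Delta(r)\le\sum_{\gamma\ni v,\ |\gamma|\le r/4}(|\gamma|-1)\Bigl(\frac3{40}\Bigr)^{|\gamma|}\Delta(r-|\gamma|)
+O\bigl(r(2/3)^{r/4}\bigr).
\]
Choose $c\le c_0$ so that the last term is $O(e^{-cr})$. For a large enough $C$, Lemma~\ref{lem:webs} and induction on $r$ give $\Delta(r)\le Ce^{-cr}$.
\end{proof}

\begin{corollary}
The number of locally valid assignments of the triangle lattice on $P$ can be computed within a factor $1\pm\eps$, deterministically, in time polynomial in $n$ and $1/\eps$.
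\end{corollary}

\begin{proof}
Let $\Lambda$ be the set of interior vertices, and make all cells in a large neighborhood of $P$ free. The number is $2^{n-1}(15/16)^{|\Lambda|}Z(\Lambda)$, and $Z(\Lambda)$ is a product of $|\Lambda|$ ratios $\rho$. By Theorem~\ref{thm:decay}, each ratio may be computed from the vertices within distance $r=O(\log(n/\eps))$ alone. A transfer matrix does this in time $2^{O(r)}$.
\end{proof}

\subsection{The mixing time}\label{sec:mixing}

Index the cells by $\mathbb Z^2$ so that cells with a common corner differ by at most one in each coordinate. The faces at any vertex then lie in at most two adjacent columns. Let $\Lambda$ be the set of interior vertices of $P$, and let $Q$ be a rectangle of cells that covers $P$. Let $\nu$ be the uniform distribution on the $\Lambda$-good colorings of $Q$. The MV assignment that it induces on $P$ has distribution $\pi$.

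Theorem~\ref{thm:decay} says nothing about vertices close to fixed faces. In two dimensions this gap can be bridged, an idea that goes back to Martinelli, Olivieri and Schonmann \cite{MOS}. The following lemma does so for our model.

\begin{lemma}\label{lem:ends}
Let $R\subseteq Q$ be a rectangle with sides at most $L$, where $L$ is large, and condition $\nu$ on the colors outside $R$. Let $a$ and $b$ be columns of $R$ with $b-a\ge\sqrt L$. Let $X$ be the coloring of $R$ up to column $a$, and let $Y$ be its coloring from column $b$ onward. Then the joint law of $X$ and $Y$ has density $1\pm\eps_L$ with respect to the product of their laws, where $\eps_L=\exp(-\Omega(\sqrt L/\log L))$. The same holds for rows.
\end{lemma}

\begin{proof}
Let $\ell=\lceil C_1\log L\rceil$ for a large constant $C_1$, and let $k=\lfloor(b-a)/2\ell\rfloor$. The colorings of the columns $a,a+2\ell,\dots,a+2k\ell$ of $R$ form a Markov chain. Take two consecutive columns of this sequence, with colorings $\xi$ and $\eta$. Consider the system whose free cells are the cells of $R$ strictly between them, with all vertices of $\Lambda$ that touch these cells. Let $K(\xi,\eta)>0$ be its value of $Z$.

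Delete from this system the vertices that have faces in both of two fixed adjacent columns in the middle. The value of $Z$ becomes a product $K_1(\xi)K_2(\eta)$. Now restore the deleted vertices one at a time, each contributing a ratio $\rho$.

Suppose that such a vertex is $d$ rows away from the nearer of the top and bottom of $R$. By \eqref{eq:apriori} and Theorem~\ref{thm:decay}, the logarithm of its ratio varies with $(\xi,\eta)$ by $O(e^{-c'\min(d,\ell)})$, for an absolute constant $c'>0$. There are $O(1)$ such vertices for each $d$, so the total variation is $O(1+Le^{-c'\ell})=O(1)$. After rescaling $K_1$, we obtain $K(\xi,\eta)=e^{O(1)}K_1(\xi)K_2(\eta)$.

The transition probability $p(\xi,\eta)$ is proportional to $K(\xi,\eta)$ times a function of $\eta$. Hence there is an absolute constant $M$ with $p(\xi,\eta)\le Mp(\xi',\eta)$ for all $\xi,\xi',\eta$. Each step of the chain therefore contracts total variation distance by a factor $1-1/M$.

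Apply this contraction to the first $k-1$ steps, and apply the pointwise bound to the last step. Conditioning on $X$ then changes the probability of any coloring of column $a+2k\ell$ by a relative amount of at most $2M(1-1/M)^{k-1}$. Given that column, $Y$ is independent of $X$.
\end{proof}

For $R\subseteq Q$, let $\Ent_RF$ be the entropy of $F$ conditional on the colors outside $R$, averaged over $\nu$. Define $\Var_R$ in the same way. The next proof follows the bisection method of \cite{Cesi,DPP}.

\begin{lemma}\label{lem:factor}
There are absolute constants $L_0$ and $C$ such that $\Ent_\nu F\le C\sum_B\Ent_BF$ for all $F\ge0$. The sum is over the rectangles $B\subseteq Q$ with sides at most $L_0$.
\end{lemma}

\begin{proof}
First work in the conditional measure of Lemma~\ref{lem:ends}, and normalize so that $\E F=1$. Put $F_1=\E[F\mid X]$ and $F_2=\E[F\mid Y]$. The variational formula for entropy gives
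\[
\Ent F_1+\Ent F_2=\E[F\log(F_1F_2)]\le\Ent F+\log\E[F_1F_2].
\]
By Lemma~\ref{lem:ends} and Pinsker's inequality,
\[
\E[F_1F_2]-1\le\eps_L\|F_1-1\|_1\|F_2-1\|_1\le\eps_L\|F-1\|_1^2\le2\eps_L\Ent F .
\]
Let $R_1$ be the part of $R$ before column $b$, and let $R_2$ be the part after column $a$. The chain rule for entropy now gives
\begin{equation}\label{eq:two}
(1-2\eps_L)\Ent_RF\le\Ent_{R_1}F+\Ent_{R_2}F .
\end{equation}

Let $g(L)=\exp(100(1-L^{-1/2}))$. We prove by induction on area that every rectangle $R\subseteq Q$ with sides $L\ge L'$ satisfies
\[
\Ent_RF\le g(L)g(L')\sum_{B\subseteq R}\Ent_BF .
\]
This is immediate for $L\le L_0$. Otherwise choose $q=\lfloor\sqrt L/4\rfloor$ disjoint runs of $\lfloor\sqrt L\rfloor$ consecutive columns (or rows) in the middle third of the long side. Apply \eqref{eq:two} with each run in turn as the overlap $R_1\cap R_2$, and average. In each $R_i$ the divided side has length at most $3L/4$. A rectangle $B$ lies in both $R_1$ and $R_2$ for at most one run. The induction therefore closes if
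\[
(1-2\eps_L)^{-1}(1+1/q)\,g(3L/4)\le g(L).
\]
This holds for $L>L_0$ when $L_0$ is large, because $g(L)/g(3L/4)\ge1+15/\sqrt L$. Finally, take $R=Q$ and note that $g\le e^{100}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
Let $h$ be a function of the MV assignment. Each rectangle $B$ in Lemma~\ref{lem:factor} has a bounded number of colorings, so
\[
\Ent(h^2)\le C'\sum_B\Var_Bh .
\]
Write $\Var_Bh$ as an average of $\frac12(h(\sigma)-h(\sigma'))^2$ over pairs of good colorings that agree outside $B$. Join each pair by the path of Lemma~\ref{lem:local}, omitting flips outside $Q$, which affect no vertex of $\Lambda$. These paths have bounded length and stay near $B$. Each single flip of a given coloring is therefore used by a bounded number of triples $(B,\sigma,\sigma')$.

Let $\sigma^f$ denote $\sigma$ with the face $f$ flipped. Since $\nu$ is uniform, the Cauchy--Schwarz inequality gives
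\[
\Ent(h^2)\le C''\sum_f\E\bigl[\mathbf 1[f\text{ is flippable}]\,(h(\sigma^f)-h(\sigma))^2\bigr]
=4C''n\,\mathcal E(h),
\]
because only the $n$ faces of $P$ contribute. This is the log-Sobolev inequality. The upper bound follows from \eqref{eq:ds} and $\pi_{\min}\ge2^{-n}$.

For the lower bound we adapt the argument of Hayes and Sinclair \cite{HS}. Run the chain in continuous time, updating each face at rate one, until time $T=(\ln n)/20$. Under $\pi$, the value of a crease $e$ has mean zero, variance one and Dirichlet form at most $2$. The spectral theorem and Jensen's inequality give $\E[\mu_0(e)\mu_T(e)]\ge e^{-2T}$ from a stationary start. There are at least $n-1$ creases. So for some fixed starting state $\mu_0$, the statistic $D(\mu)=\sum_e\mu_0(e)\mu(e)$ satisfies $\E D(\mu_T)\ge(n-1)n^{-0.1}$.

An update can influence a distant crease only through a sequence of faces that are updated in order, consecutive ones sharing a vertex. The probability that such a sequence of $k$ distinct faces reaches a given crease by time $T$ is at most $2(12T)^k/k!$. This is less than $n^{-3}$ for a suitable $k=O(\log n)$. Hence creases at distance more than a constant times $\log n$ have covariance $O(n^{-3})$, and $\Var D(\mu_T)=O(n\log^2n)$.

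Under $\pi$ the statistic $D$ has mean zero, and its variance is at most $K\mathcal E(D)=O(n)$. By Chebyshev's inequality, the law of $\mu_T$ is at total variation distance $1-o(1)$ from $\pi$. With probability $1-o(1)$, more than $nT/2$ updates occur by time $T$. Therefore $t_{\rm mix}(1/4)>nT/2$ for large $n$.
\end{proof}

\section{Conclusion}

Locally valid MV assignments are hard to count exactly, but they can be counted approximately and sampled for every crease pattern. The general algorithm inherits the large running time of the matching algorithm. On the triangle lattice it is not needed, since face flips alone produce a nearly uniform assignment after $O(\log n)$ attempts per face.

Several questions remain. Which other tessellations have rapidly mixing face flips? The two remaining tilings generated by reflections in a triangle are natural candidates, since their vertices also have equal sector angles. Does planarity allow a substantially faster sampler for general patterns? Finally, our results concern local validity only. Approximate counting of globally valid assignments is intractable in general, but it may still be possible for particular tessellations.

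\end{document}
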